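# The exact metastable prefactor for the dilute Curie–Weiss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Eyring–Kramers formula, with relative error $o(1)$, for the Glauber dynamics of every Ising model whose coupling matrix approaches the Curie–Weiss matrix in operator norm. The formula is uniform over starting configurations in the metastable well. For the Erdős–Rényi graph $G(N,p)$ with fixed $p$, we identify the random prefactor of the mean transition time, which was previously known only up to factors of order one. It is an explicit function of the number of edges and is asymptotically log-normal. The same expression holds for $p\gg N^{-1/2}$. For $\sqrt{\log N}\ll Np\ll N$ we prove a central limit theorem for the logarithm of the mean transition time, centred at a Bethe free-energy barrier.

## 1. Introduction

### The model

Let $K$ be a real symmetric $N\times N$ matrix with zero diagonal. For $\sigma\in\{-1,1\}^N$ put $M=\sum_i\sigma_i$ and $m=M/N$, and let
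$$\mu(\sigma)\propto\exp\big(\tfrac\beta2\,\sigma\cdot K\sigma+\beta hM\big).$$
At each step the dynamics picks a uniform site $i$ and flips its spin with probability
$$c_i=a(u_i)(1-\sigma_i\tanh u_i),\qquad u_i=\beta\big(h+(K\sigma)_i\big).$$
Here $a$ is a fixed Lipschitz function with $\inf a>0$ and $a(u)\le 1/(1+|\tanh u|)$. Equality gives the Metropolis dynamics of [1], and $a\equiv\frac12$ gives the heat-bath dynamics. The chain is reversible for $\mu$. We write $\mathrm P_\sigma,\mathrm E_\sigma$ for its law and expectation.

The Curie–Weiss model has $K^{\rm CW}_{ij}=1/N$ for $i\ne j$. The *dilute* model has $K=J/(Np)$, where $J$ is the adjacency matrix of $G(N,p)$. We write $\mathbb P,\mathbb E$ for the law and expectation of the graph.

Throughout we work in the full metastable regime
$$\beta>1,\qquad |h|<\sqrt{1-1/\beta}-\beta^{-1}\operatorname{artanh}\sqrt{1-1/\beta}.$$
Then
$$\Phi(t)=\frac{(t-\beta h)^2}{2\beta}-\log(2\cosh t)$$
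has exactly three critical points $t_-<t_*<t_+$. The numbers $m_\bullet=\tanh t_\bullet$ solve $m=\tanh\beta(m+h)$, and $\chi_\bullet=1-m_\bullet^2$ satisfy $\beta\chi_\pm<1<\beta\chi_*$. In particular $m_-^2>m_*^2$. Put
$$a_*=a(t_*),\qquad \Delta=\Phi(t_*)-\Phi(t_-),\qquad \mathcal K=\frac{\pi}{a_*\sqrt{(\beta\chi_*-1)(1-\beta\chi_-)}} .$$
The classical Curie–Weiss transition time is $T_N^{\rm CW}=\mathcal KNe^{N\Delta}$. For Metropolis rates this is the expression in [1, Theorem 1.2].

Fix $q_0\in(m_-,m_*)$ and a sequence $q_N\to q_\infty\in(m_*,m_+]$. Let $\tau$ be the first time at which $m\ge q_N$. The time studied in [1] is the case where $q_N$ is the magnetisation value nearest to $m_+$.

### Previous results

The following results concern Metropolis dynamics with fixed $p$. Put
$$\alpha=\frac{\beta^2(1-p)}{4p}.$$

* Den Hollander and Jovanovski [2] determined $\mathrm E_\sigma\tau$ up to a polynomial factor, uniformly over $\sigma$ with the metastable magnetisation. They expected the prefactor to be random and left its identification open. They also indicated, without details, that their coupling gives the exponential law.
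* Bovier, Marello and Pulvirenti [1] proved that $\log(\mathrm E\tau/T_N^{\rm CW})$ is tight with sub-Gaussian tails. They take $h>0$ small and start from the last-exit biased distribution.
* The best bounds I know are those of Bovier, den Hollander, Marello, Pulvirenti and Slowik [3], which also cover inhomogeneous couplings. For the same initial law, $\mathrm E\tau/T_N^{\rm CW}$ lies in $[e^{-s-\alpha},e^{s+2\alpha}]$ with asymptotic probability at least $1-4e^{-p^2s^2/4\beta^2}$. For $k\ge1$ its $L^k$ norm lies asymptotically between $e^{-\alpha}$ and $e^{4k\alpha}$. Tail and moment estimates for Potts spins and unbounded couplings are in [4].

Sharp asymptotics are known for couplings of product form, where the chain can be lumped [5]. Recent work on random regular graphs [6, 7] concerns mixing within a phase rather than the exit time.

### New results

Let $W=K-K^{\rm CW}$ and define
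$$\Psi(t)=\log\sum_\sigma e^{\frac\beta2\sigma\cdot W\sigma+tM},\qquad \Phi_N(t)=\frac{(t-\beta h)^2}{2\beta}-\frac{\Psi(t)}N,$$
$$\Gamma_N=N\Big(\max_{[t_-,t_+]}\Phi_N-\min_{(-\infty,t_*]}\Phi_N\Big),\qquad T_N=\mathcal KNe^{\Gamma_N}.$$

**Theorem 1.** *Let $K=K_N$ be deterministic, with $\|W\|\to0$ in operator norm. Then, uniformly over $\sigma$ with $m(\sigma)\le q_0$,*
$$\mathrm E_\sigma\tau=(1+o(1))\,T_N,\qquad \mathrm P_\sigma(\tau>yT_N)\to e^{-y}\quad(y>0).$$
*If $h>0$, the spectral gap of the chain is $(1+o(1))/T_N$.*

The couplings may have either sign. The theorem covers, for instance, all $d$-regular graphs (with couplings $1/d$) whose nontrivial eigenvalues are $o(d)$. Since it holds for every sequence $K_N$, its errors are uniform over $\|W\|\le\delta_N$, for any given $\delta_N\to0$.

For the dilute model put
$$d=Np,\qquad b=\beta/d,\qquad \theta=\tanh b,\qquad \omega(x)=\operatorname{artanh}(\theta x),$$
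$$X=\sum_{i<j}W_{ij}=\frac{\#\{\text{edges}\}-p\binom N2}{Np}.$$
Given a law $Q$ on $[-1,1]$, let $U,U_1,U_2,\dots$ be i.i.d. with law $Q$, and let $P$ be an independent Poisson($d$) variable. We show in Section 7 that, for large $d$, the cavity equation
$$U\overset{\rm law}=\tanh\Big(\beta h+\sum_{k\le P}\omega(U_k)\Big)\tag{1}$$
has exactly three solutions $Q_-,Q_*,Q_+$, whose means tend to $m_-,m_*,m_+$. Set $\Delta_d=\mathcal B_d(Q_-)-\mathcal B_d(Q_*)$, where
$$\mathcal B_d(Q)=\mathbb E\log\sum_{s=\pm1}e^{s\beta h}\prod_{k\le P}(1+s\theta U_k)-\frac d2\,\mathbb E\log(1+\theta U_1U_2).$$

**Theorem 2.** *Consider the dilute model with $p=p_N$ and $Np/\sqrt{\log N}\to\infty$. The conclusions of Theorem 1 hold in $\mathbb P$-probability. Moreover, the following hold for any initial law on $\{m\le q_0\}$, which may depend on the graph.*

*(a) If $p\sqrt N\to\infty$, then*
$$\mathrm E\tau=(1+o_{\mathbb P}(1))\;T_N^{\rm CW}\exp\Big(\beta(m_-^2-m_*^2)X-\alpha(m_-^4-m_*^4)\Big).$$

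*(b) If $p\in(0,1)$ is fixed, then*
$$\log\frac{\mathrm E\tau}{T_N^{\rm CW}}\ \Longrightarrow\ \mathcal N\Big(-\alpha(m_-^4-m_*^4),\ 2\alpha(m_-^2-m_*^2)^2\Big),$$
*and for every real $k$,*
$$\mathbb E\big[(\mathrm E\tau/T_N^{\rm CW})^k\big]\to\exp\big(k^2\alpha(m_-^2-m_*^2)^2-k\alpha(m_-^4-m_*^4)\big).$$

*(c) If $p\to0$, then*
$$\sqrt p\,\Big(\log\frac{\mathrm E\tau}N-N\Delta_d\Big)\ \Longrightarrow\ \mathcal N\Big(0,\tfrac12\beta^2(m_-^2-m_*^2)^2\Big).$$

Parts (a) and (b) replace the bounds of [1, 3] for this model by exact asymptotics, remove the restriction on the initial law, and answer the question in [2]. For $p=O(N^{-1/2})$ the formula $\mathrm E\tau\sim T_N$ remains sharp, but we evaluate $\Gamma_N$ only up to $o_{\mathbb P}(p^{-1/2})$. We do not treat $Np=O(\sqrt{\log N})$.

### Method and credits

We use no test flows. We show that all eigenvalues of the killed generator except the first are bounded below, and that a function of the magnetisation alone is an accurate quasimode. The key estimate is (11), which linearises the drift of the magnetisation at the saddle in $L^2$.

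Gaussian decompositions were used to prove functional inequalities in [8], and higher-order spectral gaps for mixtures appear in [9]. The error-function test function is classical in metastability [10]. Section 7 is a quantitative form of the cavity method (see [11]). Fluctuations of the total partition function were studied in [12], and Bethe barriers appear in the numerical study [13].

Besides the Efron–Stein and bounded-differences inequalities, we use three published results.

**(EKZ)** [14, Theorem 1]. Let $\nu(\sigma)\propto\exp(\frac12\sigma\cdot A\sigma+\mathbf h\cdot\sigma)$ with $0\preceq A\prec I$ and $\mathbf h$ arbitrary. Then
$$(1-\|A\|)\operatorname{Var}_\nu f\le\mathcal D_\nu(f):=\sum_i\nu\big[\operatorname{Var}_\nu(f\mid\sigma_j,\,j\ne i)\big].$$

**(BvH)** [15, Corollary 3.12 and Remark 3.13]. Let $A$ be a symmetric $N\times N$ matrix whose entries are independent up to symmetry, centred and bounded by $1$. Suppose the variances in each row sum to at most $d$. Then $\mathbb P(\|A\|>C\sqrt d+y)\le Ne^{-cy^2}$ for $y\ge0$, with universal $C,c>0$.

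**(Hardy)** [16]. For a positive continuous weight $\gamma$ on $[s,s')$, where $s'\le\infty$,
$$\int_s^{s'}(G-G(s))^2\gamma\le4\sup_y\Big(\int_y^{s'}\gamma\int_s^y\frac1\gamma\Big)\int_s^{s'}G'^2\gamma .$$

Below, $N$ is large, and $C,c>0$ do not depend on $N$ or $K$. We write $\sigma^i$ for $\sigma$ with spin $i$ flipped, and $\nabla_if(\sigma)=f(\sigma^i)-f(\sigma)$.

## 2. The auxiliary measures

Let $\varepsilon=\|W\|\le1/(4\beta)$ and
$$\nu=\nu_t=\exp\big(\tfrac\beta2\sigma\cdot W\sigma+tM-\Psi(t)\big).$$
Applying (EKZ) with $A=\beta(W+\varepsilon I)$ gives
$$\operatorname{Var}_\nu f\le2\mathcal D_\nu(f)\le\tfrac12\,\nu\Big[\sum_i(\nabla_if)^2\Big].\tag{2}$$
In particular $\operatorname{Var}_\nu(\sum_i B_i\sigma_i)\le2\sum_i B_i^2$ and $\operatorname{Var}_\nu(\sum_{i<j}B_{ij}\sigma_i\sigma_j)\le4N\sum_{i<j}B_{ij}^2$. By duality, for every function $G$,
$$\sum_i\operatorname{Cov}_\nu(\sigma_i,G)^2\le2\operatorname{Var}_\nu G,\qquad\sum_{i<j}\operatorname{Cov}_\nu(\sigma_i\sigma_j,G)^2\le4N\operatorname{Var}_\nu G.\tag{3}$$

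Put
$$x_i=\nu(\sigma_i),\quad v_i=t+\beta(W\sigma)_i,\quad \xi_i=\sigma_i-\tanh v_i,\quad w_i=\operatorname{sech}^2v_i,\quad k_{ij}=|W_{ij}|+\tfrac1N.$$
For every $\sigma$ we have
$$\sum_i(v_i-t)^2\le\beta^2\varepsilon^2N,\qquad\sum_jW_{ij}^2\le\varepsilon^2,\qquad\sum_{i,j}k_{ij}^2\le2\varepsilon^2N+2.\tag{4}$$
Also $X=\sum_{i<j}W_{ij}$ satisfies $|X|\le\varepsilon N/2$.

**Lemma 3.** *Uniformly in $t\in\mathbb R$:*

*(i) $\sum_i(x_i-\tanh t)^2\le\beta^2\varepsilon^2N$, and $\Psi'(t)=N\tanh t+O(|X|+\varepsilon^2N)$.*

*(ii) $\nu\big[(M-\nu(M)-\sum_i\xi_i)^2\big]\le C\varepsilon^2N$.*

*(iii) If $g_i$ does not depend on $\sigma_i$, $|g_i|\le C$ and $|\nabla_jg_i|\le Ck_{ij}$, then*
$$\nu\Big[\Big(\sum_ig_i\xi_i\Big)^2\Big]=\sum_i\nu(g_i^2w_i)+O(\varepsilon N+1).$$

*(iv) $\Psi''(t)=N\operatorname{sech}^2t+O(\varepsilon N+1)$.*

*Proof.* (i) We have $x_i=\nu(\tanh v_i)$, so (4) gives the first claim. By Taylor's formula,
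$$\Psi'(t)=\sum_ix_i=N\tanh t+\beta\operatorname{sech}^2t\;\mathbf 1\cdot Wx+O(\varepsilon^2N).$$
The first claim gives $\mathbf 1\cdot Wx=2X\tanh t+O(\varepsilon^2N)$.

(ii) The left side is the variance of $\sum_i\tanh v_i$. By (4),
$$\nabla_j\sum_i\tanh v_i=-2\beta\sigma_j(Ww)_j+O(\varepsilon^2).$$
Now use $|Ww|^2\le\varepsilon^2N$ and (2).

(iii) Let $\partial_iG=-\frac12\sigma_i\nabla_iG$, which does not depend on $\sigma_i$. Conditioning on the other spins gives
$$\nu(\xi_iG)=\nu(w_i\,\partial_iG).\tag{5}$$
The diagonal terms are $\nu(g_i^2\xi_i^2)=\nu(g_i^2w_i)$. For $i\ne j$,
$$\partial_i(g_j\xi_j)=(\partial_ig_j)\xi_j+g_j(\sigma^i)\,\partial_i\xi_j=(\partial_ig_j)\xi_j-\beta W_{ij}g_jw_j+O(k_{ij}^2).$$
Apply (5) at $i$ and then at $j$, noting that $\partial_ig_j$ does not depend on $\sigma_j$:
$$\nu(g_i\xi_ig_j\xi_j)=\nu\big[w_j\,\partial_ig_j\,\partial_j(g_iw_i)\big]-\beta W_{ij}\,\nu(g_iw_ig_jw_j)+O(k_{ij}^2).$$
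The first term is also $O(k_{ij}^2)$. The second terms sum to the expectation of a quadratic form in $W$, evaluated at a vector with bounded entries, so their sum is $O(\varepsilon N)$. Conclude by (4).

(iv) We have $\Psi''=\operatorname{Var}_\nu M$. Combine (ii), (iii) with $g_i=1$, and (4). ∎

In the rest of this section and in Sections 3–5, assume $\varepsilon\to0$. Clearly $|\Phi_N-\Phi|\le\beta\varepsilon/2$. By Lemma 3, the first two derivatives of $\Phi_N-\Phi$ also tend to $0$ uniformly on $\mathbb R$. Hence $\Phi_N$ has exactly three critical points $s_\bullet=t_\bullet+O(\varepsilon)$, and
$$\Gamma_N=N\big(\Phi_N(s_*)-\Phi_N(s_-)\big)=N(\Delta+o(1)).$$
Moreover $|\Phi_N'(t)|\ge c\operatorname{dist}(t,\{s_-,s_*,s_+\})$. Integrating this bound gives
$$|\Phi_N(y)-\Phi_N(y')|\ge c(y-y')^2\quad\text{if $\Phi_N$ is monotone between $y$ and $y'$.}\tag{6}$$

## 3. A Poincaré inequality for the two phases

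Write $\mu=Z^{-1}\exp\big(\frac{\beta}{2N}M^2+\beta hM+\frac\beta2\sigma\cdot W\sigma\big)$. Gaussian integration gives
$$\mu=\int\nu_t\,\gamma(t)\,dt,\qquad\gamma(t)=Z^{-1}\sqrt{N/(2\pi\beta)}\;e^{-N\Phi_N(t)}.$$
Splitting the integral at $s_*$, write $\mu=z_-\mu_-+z_+\mu_+$ with probability measures $\mu_\pm$. Laplace's method applies by (6) and the convergence of $\Phi_N''$. Since $\beta\Phi''(t_\pm)=1-\beta\chi_\pm$, it gives
$$z_\pm=(1+o(1))\,\frac{e^{-N\Phi_N(s_\pm)}}{Z\sqrt{1-\beta\chi_\pm}}.\tag{7}$$
The mixing variable $t$ concentrates at $t_\pm$. By Lemma 3, therefore, $m\to m_\pm$ in $\mu_\pm$-probability.

Let $Lf=\sum_ic_i\nabla_if$. Its Dirichlet form satisfies
$$\mathcal E(f)=\tfrac12\mu\Big[\sum_ic_i(\nabla_if)^2\Big]=\sum_i\mu\big[2a(u_i)\operatorname{Var}_\mu(f\mid\sigma_j,\,j\ne i)\big]\ge c\,\mathcal D_\mu(f).$$

**Lemma 4.** *For every $f$, we have $z_-\operatorname{Var}_{\mu_-}f+z_+\operatorname{Var}_{\mu_+}f\le C\mathcal E(f)$.*

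*Proof.* Let $G(t)=\nu_t(f)$. Then $G'^2=\operatorname{Cov}_{\nu_t}(f,M)^2\le2N\operatorname{Var}_{\nu_t}f$. For $y\in(s_-,s_*)$, (6) gives
$$\int_y^{s_*}e^{-N\Phi_N}\le CN^{-1/2}e^{-N\Phi_N(y)},\qquad\int_{s_-}^ye^{N\Phi_N}\le CN^{-1/2}e^{N\Phi_N(y)}.$$
So the constant in (Hardy) on $[s_-,s_*)$ is at most $C/N$. The same holds on the other three intervals of monotonicity, each oriented away from its minimum.

By the law of total variance, the quantity in the lemma is therefore at most
$$\int\gamma\operatorname{Var}_{\nu_t}f+\frac CN\int\gamma\,G'^2\le C\int\gamma\,\mathcal D_{\nu_t}(f)\le C\mathcal D_\mu(f).$$
The last step uses concavity of $\nu\mapsto\mathcal D_\nu(f)$. Indeed, its $i$th term is the minimum of $\nu[(f-g)^2]$ over functions $g$ not depending on $\sigma_i$. ∎

Fix $q\in(m_*,q_\infty)$ and let $B=\{m\ge q\}$. Then $\mu_+(B)\ge\frac12$. If $f$ vanishes on $B$, Cauchy–Schwarz gives $\mu_+(f^2)\le2\operatorname{Var}_{\mu_+}f$. Hence
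$$z_-\mu_-(f)^2\le\mu(f^2)\le z_-\mu_-(f)^2+C\mathcal E(f).\tag{8}$$

Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-L$ killed on $B$. Applying (8) on the subspace $\mu_-(f)=0$, the min–max principle gives $\lambda_1\ge c$. Expanding in eigenfunctions then shows that every $f$ vanishing on $B$ satisfies
$$\mathcal E(f)-C\mu[(Lf)^2]\le\lambda_0\,\mu(f^2)\le\mathcal E(f).\tag{9}$$

## 4. The principal eigenvalue

**Proposition 5.** $\lambda_0=(1+o(1))\,N/T_N$.

*Proof.* In this proof $\nu=\nu_{s_*}$. Put
$$\bar m=\frac{\Psi'(s_*)}N,\quad Y=\frac{M-N\bar m}{\sqrt N},\quad\kappa=\beta-\frac1{\chi_*}>0,\quad D=2a_*\chi_*,\quad A_N=\frac{e^{-N\Phi_N(s_*)}}Z.$$
Since $s_*$ is critical, $s_*=\beta(h+\bar m)$. Completing the square gives the exact identity
$$\mu(\sigma)=A_N\,e^{\beta Y^2/2}\,\nu(\sigma).\tag{10}$$
By Lemma 3(iv), $\log\nu(e^{yY})\to\chi_*y^2/2$ for each $y$. So $Y\Rightarrow\mathcal N(0,\chi_*)$ under $\nu$.

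*The drift.* Fix $R>0$ and let $\Omega=\{|Y|\le R+1\}$. We claim that
$$\nu\big[\mathbf 1_\Omega\,(LY-D\kappa Y)^2\big]\to0.\tag{11}$$
Since $\sigma_ic_i=a(u_i)(\sigma_i-\tanh u_i)$,
$$-\tfrac12LY=\frac1{\sqrt N}\sum_i(a(u_i)-a_*)\xi_i+\frac{a_*}{\sqrt N}\sum_i\xi_i-\frac1{\sqrt N}\sum_ia(u_i)(\tanh u_i-\tanh v_i).$$
Also $u_i-v_i=\beta Y/\sqrt N-\beta\sigma_i/N$. By (4) and $\nu(Y^2)\le2$, it follows that $N^{-1}\sum_i(u_i-t_*)^2\to0$, both in $L^1(\nu)$ and uniformly on $\Omega$. We treat the three sums in turn.

* The first tends to $0$ in $L^2(\nu)$, by Lemma 3(iii) with $g_i=a(u_i)-a_*$.
* The second is $a_*Y+o(1)$ in $L^2(\nu)$, by Lemma 3(ii).
* Uniformly on $\Omega$, the third is $\beta YN^{-1}\sum_ia(u_i)w_i+o(1)=a_*\beta\chi_*Y+o(1)$.

Since $2a_*(\beta\chi_*-1)=D\kappa$, this proves (11). Similarly, uniformly on $\Omega$,
$$\frac2N\sum_ic_i=2a_*(1-m\,m_*)+o(1)\to D.$$

*The quasimode.* Let $\zeta:\mathbb R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Define $F$ by
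$$F'(y)=-c_R\,\zeta(y/R)\,e^{-\kappa y^2/2},\qquad F(-R)=1,\quad F(R)=0.$$
Then $c_R\to\sqrt{\kappa/2\pi}$ as $R\to\infty$. The function $f=F(Y)$ vanishes on $B$, and $\mu_-(f)\to1$.

Outside $\Omega$ all $\nabla_if$ vanish. On $\Omega$, Taylor's formula gives, uniformly,
$$\tfrac12\sum_ic_i(\nabla_if)^2=DF'(Y)^2+o(1),\qquad Lf=F'(Y)\,LY+DF''(Y)+o(1).$$
The factor $e^{\beta Y^2/2}$ is bounded on $\Omega$. Thus (10), (11) and the convergence of $Y$ give, as $N\to\infty$ with $R$ fixed,
$$\frac{\mathcal E(f)}{A_N}\to\frac D{\sqrt{2\pi\chi_*}}\int F'^2e^{\kappa y^2/2}\,dy,\qquad
\frac{\mu[(Lf)^2]}{A_N}\to\frac{D^2}{\sqrt{2\pi\chi_*}}\int(F''+\kappa yF')^2e^{\kappa y^2/2}\,dy.$$
As $R\to\infty$, the first limit tends to $a_*\sqrt{\beta\chi_*-1}/\pi$. The second tends to $0$, because
$$F''+\kappa yF'=-c_RR^{-1}\zeta'(y/R)\,e^{-\kappa y^2/2}.$$

By (7), $A_N/z_-\sim\sqrt{1-\beta\chi_-}\,e^{-\Gamma_N}\to0$. So (8) gives $\mu(f^2)\sim z_-$. Insert these estimates in (9), and let $N\to\infty$ and then $R\to\infty$. ∎

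**The spectral gap.** Let $h>0$. Then $\Phi(t_+)<\Phi(t_-)$, so $z_+\to1$. By Lemma 4, the third smallest eigenvalue of the unkilled operator $-L$ is at least $c$. Hence (9) also holds with $\lambda_0$ replaced by the gap of $-L$ and $\mu(f^2)$ replaced by $\operatorname{Var}_\mu f$. For the function $f$ above,
$$\operatorname{Var}_\mu f=z_-z_+\big(\mu_-(f)-\mu_+(f)\big)^2+O(\mathcal E(f))\sim z_-.$$
So the gap of $-L$ is $(1+o(1))N/T_N$. The transition matrix is $I+L/N$, which proves the last assertion of Theorem 1.

## 5. Hitting times: end of the proof of Theorem 1

Run the chain in continuous time with generator $L$. Let $\hat\tau_B$ and $\hat\tau$ be the hitting times of $B$ and of $\{m\ge q_N\}$.

Let $R_\pm(\sigma)$ be the total rates at which $M$ increases and decreases. With $u=\beta(h+m)$ we have $N^{-1}\sum_i|u_i-u|\le\beta(\varepsilon+1/N)$. So, uniformly in $\sigma$,
$$\frac{R_\pm}N=\frac{1\mp m}2\,a(u)(1\pm\tanh u)+o(1),\qquad\frac{R_+-R_-}N=a(u)(\tanh u-m)+o(1).\tag{12}$$
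The function $\tanh u-m$ is negative on $(m_-,m_*)$ and positive on $(m_*,m_+)$. We also use the identity
$$Le^{\eta M}=e^{\eta M}(e^{2\eta}-1)(R_+-e^{-2\eta}R_-).\tag{13}$$

**Step 1: no early exit.** Fix $q_1\in(q_0,m_*)$ and let $V=\exp(\eta(M-Nq_0)_+)$. For small fixed $\eta>0$, (12) and (13) give $LV\le0$ on $\{q_0+2/N\le m\le q_1\}$. Below this range $LV\le CN$. Stopping when $m$ first exceeds $q_1$, Dynkin's formula gives, for $m(\sigma)\le q_0$,
$$\mathrm P_\sigma(\hat\tau_B\le N^2)\le(1+CN^3)\,e^{-\eta N(q_1-q_0)}\to0.$$

**Step 2: reaching $B$.** Let $\varphi_0$ be the normalised principal eigenfunction. Since $\lambda_1\ge c$ and $\min_\sigma\mu(\sigma)\ge e^{-CN}$, the spectral expansion gives
$$\mathrm P_\sigma(\hat\tau_B>s)=e^{-\lambda_0s}\varphi_0(\sigma)\mu(\varphi_0)+O(e^{CN-cs}).$$
Taking $s=N^2$ shows that $\varphi_0(\sigma)\mu(\varphi_0)=\mathrm P_\sigma(\hat\tau_B>N^2)+o(1)$, uniformly in $\sigma$. Integrating over $s\ge N^2$ then gives
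$$\lambda_0\,\mathrm E_\sigma\hat\tau_B=\mathrm P_\sigma(\hat\tau_B>N^2)+o(1).\tag{14}$$
By Step 1, uniformly on $\{m\le q_0\}$, the variable $\lambda_0\hat\tau_B$ converges in law to a unit exponential and its mean tends to $1$.

**Step 3: from $q$ to $q_N$.** Fix $q'\in(m_*,q)$. Start with $q\le m<q_N$, and let $\vartheta$ be the exit time of $m$ from $(q',q_N)$. By (12), on this interval $R_+\ge cN$ and $R_-/R_+\le1+o(1)$. On $(q',q]$ we have $R_-/R_+\le e^{-c}$.

For each fixed $\eta>0$ and large $N$, (13) gives $Le^{\eta M}\ge e^{\eta M}\ge e^{-\eta N}$ on the interval. Dynkin's formula yields $\mathrm E_\sigma\vartheta\le e^{2\eta N}$. Thus $\mathrm E_\sigma\vartheta\le e^{o(N)}$.

Label the magnetisation levels in increasing order by $0,\dots,n$, where $0$ and $n$ are the two exit levels. Let $\varrho_l$ be the maximum of $R_-/R_+$ on level $l$, and put
$$V(k)=\sum_{j=k}^{n-1}\prod_{l=1}^j\varrho_l.$$
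On an interior level $k$ we have $LV=(R_--\varrho_kR_+)\prod_{l=1}^{k-1}\varrho_l\le0$. Also $V(0)\ge1$, while $V\le Ne^{-cN+o(N)}$ on levels with $m\ge q$. By optional stopping, the probability of exiting on the left is $o(1)$.

Let $S=\max_\sigma\mathrm E_\sigma\hat\tau$ and $S'=\max_{\sigma\in B}\mathrm E_\sigma\hat\tau$. The strong Markov property and (14) give
$$S\le(1+o(1))/\lambda_0+S',\qquad S'\le e^{o(N)}+o(1)\,S.$$
Hence $S'=o(1/\lambda_0)$, and the conclusions of Step 2 hold for $\hat\tau$.

**Step 4: discrete time.** The time $\hat\tau$ is a sum of $\tau$ exponential variables of mean $1/N$, independent of each other and of the discrete chain. So $\mathrm E_\sigma\tau=N\mathrm E_\sigma\hat\tau$. Since $\tau\ge cN$, also $N\hat\tau/\tau\to1$ in probability. Proposition 5 completes the proof of Theorem 1. ∎

## 6. The random barrier: Theorem 2(a) and (b)

We interpolate in the edge density, keeping $d=Np$ and $b=\beta/d$ fixed. For $r\in[0,d]$ let $\rho=r/N$. For pairs $e=\{i,j\}$, let $J_e$ be independent Bernoulli($\rho$) variables and put $W_e=(J_e-\rho)/d$. Then $r=0$ gives $W=0$, and $r=d$ gives the dilute model. All estimates in this section are uniform in $r$ and in $t\in[t_--1,t_++1]$.

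Put $\delta=C_0\sqrt{d+\log N}/d$ with $C_0$ large. Then $\delta\to0$ and $\delta^2\ge1/d\ge1/N$. By (BvH), the event $\mathcal G=\{\|W\|\le\delta\}$ satisfies $\mathbb P(\mathcal G^c)\le N^{-10}$. With Theorem 1, this proves the first assertion of Theorem 2.

Whenever we take the expectation of a bound valid on $\mathcal G$, the integrand is $O(N^4)$ in any case. So $\mathcal G^c$ contributes negligibly.

Write $m_t=\tanh t$, $\sigma_e=\sigma_i\sigma_j$ and $y_e=\nu_t(\sigma_e)$. On $\mathcal G$, (3) and Lemma 3(i) give
$$\sum_e(y_e-x_ix_j)^2\le N,\qquad\sum_e(y_e-m_t^2)^2\le C\delta^2N^2.\tag{15}$$
Let $D_e$ denote the change in a quantity when $J_e$ is switched. Switching multiplies the weight of $\sigma$ by $e^{\pm b\sigma_e}$, with the sign $+$ when $J_e=0$. Hence, for any fixed function $G$ of the spins,
$$D_e\Psi=\log(\cosh b\pm y_e\sinh b),\qquad D_e\,\nu_t(G)=\pm\frac{\theta\operatorname{Cov}_{\nu_t}(G,\sigma_e)}{1\pm\theta y_e}.\tag{16}$$

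**Lemma 6.** *For $\phi\in C^2[-1,1]$,*
$$\operatorname{Var}_{\mathbb P}\big(\Psi(t)-\beta m_t^2X\big)\le\frac{C\delta^2}p,\qquad\operatorname{Var}_{\mathbb P}\Big(\sum_i\phi(x_i)\Big)\le\frac{C\|\phi\|_{C^2}^2}p.$$

*Proof.* The Efron–Stein inequality gives $\operatorname{Var}_{\mathbb P}H\le p\,\mathbb E\sum_e(D_eH)^2$. Note that $pb^2N^2=\beta^2/p$.

For the first quantity, $D_eH=\pm b(y_e-m_t^2)+O(b^2)$, and (15) applies.

For the second, assume $\|\phi\|_{C^2}\le1$ and let $\ell=\sum_i\phi'(x_i)\sigma_i$. On $\mathcal G$, Taylor's formula, (16) and the first bound in (3) give
$$|D_eH|\le Cb\,|\operatorname{Cov}_{\nu_t}(\ell,\sigma_e)|+Cb^2.$$
The second bound in (3) gives $\sum_e\operatorname{Cov}_{\nu_t}(\ell,\sigma_e)^2\le8N^2$. ∎

To compute the mean of $\Psi$, put
$$g(y)=\log(\cosh b+y\sinh b)-by=\tfrac12b^2(1-y^2)+O(b^3).$$
We differentiate both the Bernoulli law and the centring of $W$. By (16),
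$$\frac{d}{dr}\mathbb E\Psi=\frac1N\sum_e\mathbb E\big[\Psi|_{J_e=1}-\Psi|_{J_e=0}-by_e\big]=\frac1N\sum_e\mathbb E\big[(1-J_e)g(y_e)-J_eg(-y_e)\big].$$
Since $D_ey_e=O(b)$, we have $\mathbb E[J_e(1-y_e^2)]=\rho\,\mathbb E(1-y_e^2)+O(\rho b)$. Therefore
$$\frac d{dr}\mathbb E\Psi=\frac1N\sum_e\mathbb E\big[g(y_e)-\rho b^2(1-y_e^2)\big]+O(b^2).\tag{17}$$

**Proof of (a).** On $\mathcal G$, Lemma 3 shows that the average of $y_e$ over $e$ is
$$\frac{\Psi'^2+\Psi''-N}{N(N-1)}=m_t^2+O(\delta^2+|X|/N).$$
We have $\mathbb EX^2\le1/p$, so $\mathbb E|X|/N\le1/d\le\delta^2$. Write
$$y_e^2=m_t^4+2m_t^2(y_e-m_t^2)+(y_e-m_t^2)^2.$$
By (15), the average of $\mathbb Ey_e^2$ is $m_t^4+O(\delta^2)$. So (17) equals
$$\tfrac12Nb^2\big(\tfrac12-\rho\big)(1-m_t^4)+O(Nb^2\delta^2).$$
Integrating over $r\in[0,d]$ gives, for the dilute model,
$$\mathbb E\Psi(t)=N\log(2\cosh t)+\alpha(1-m_t^4)+O(\delta^2/p).$$

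If $p\sqrt N\to\infty$, then $\delta^2/p$ and $N\delta^4$ are both $O(1/(Np^2))=o(1)$. Since $\mathbb EX=0$, Lemma 6 yields
$$N\Phi_N(t_\bullet)=N\Phi(t_\bullet)-\beta m_\bullet^2X-\alpha(1-m_\bullet^4)+o_{\mathbb P}(1).$$
On $\mathcal G$, nondegeneracy of the critical points and Lemma 3(i) give
$$N|\Phi_N(s_\bullet)-\Phi_N(t_\bullet)|\le CN\,\Phi_N'(t_\bullet)^2\le C(X^2/N+N\delta^4)=o_{\mathbb P}(1).$$
Hence
$$\Gamma_N=N\Delta+\beta(m_-^2-m_*^2)X-\alpha(m_-^4-m_*^4)+o_{\mathbb P}(1).\tag{18}$$
Theorem 1 now gives (a). ∎

**Proof of (b).** Here constants may depend on $p$. The central limit theorem gives $\beta X\Rightarrow\mathcal N(0,2\alpha)$, so the limit law follows from (a).

Switching one edge changes $\Psi$ by at most $b$, uniformly in $t$. It therefore changes $\Gamma_N$ by at most $2b$. The bounded-differences inequality gives
$$\mathbb Ee^{k(\Gamma_N-\mathbb E\Gamma_N)}\le e^{k^2\beta^2/(4p^2)}\qquad(k\in\mathbb R).$$
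By (18), $\Gamma_N-N\Delta$ is tight, so $\mathbb E\Gamma_N-N\Delta$ is bounded. Thus $e^{k(\Gamma_N-N\Delta)}$ is uniformly integrable for every $k$.

On the event $\{\|W\|\le N^{-1/4}\}$, Theorem 1 gives $\mathrm E\tau/T_N^{\rm CW}=(1+o(1))e^{\Gamma_N-N\Delta}$ uniformly. By (BvH), its complement has probability at most $e^{-cN^{3/2}}$. For every graph, each step before $\tau$ increases $M$ with probability at least $c/N$, so $1\le\mathrm E\tau\le e^{CN\log N}$. The complement therefore contributes $o(1)$ to every moment. ∎

## 7. The sparse regime: Theorem 2(c)

For a signed measure $\eta$ on $[-1,1]$, let
$$\|\eta\|_*=\sup\Big\{\Big|\int\phi\,d\eta\Big|:\|\phi\|_{C^3}\le1\Big\}.$$
This norm metrises weak convergence of probability laws, so these form a complete space. Write $\bar Q$ for the mean of $Q$, and put
$$\langle\eta,\eta'\rangle=\iint g(xy)\,\eta(dx)\,\eta'(dy).$$
Since $\|g\|_{C^6}\le Cb^2$, we have $|\langle\eta,\eta'\rangle|\le Cb^2\|\eta\|_*\|\eta'\|_*$.

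### Step 1: the centred recursion is a contraction

Now let $P$ be Poisson($r$), with $r\in[0,d]$. For $t\in\mathbb R$, let $\mathcal TQ=\mathcal T_{r,t}Q$ be the law of $\tanh(t+S)$, where
$$S=\sum_{k\le P}\omega(U_k)-br\bar Q.$$
Since $\omega(x)=bx+O(b^3)$ in $C^3$, we have $\mathbb ES^2\le C/d$.

Let $\|\phi\|_{C^3}\le1$ and $G=\phi(\tanh(t+\cdot))$. Along the segment from $Q$ to $Q'$, differentiating the Poisson intensity and the centring shows that the derivative of $\mathbb EG(S)$ is
$$r\int\mathbb E\big[G(S+\omega(x))-G(S)-bxG'(S)\big]\,(Q'-Q)(dx).$$
As a function of $x$, the bracket has $C^3$ norm $O(b^2)$. Therefore
$$\|\mathcal TQ-\mathcal TQ'\|_*\le(C/d)\,\|Q-Q'\|_*.\tag{19}$$
For large $d$ there is thus a unique fixed point $Q_{r,t}$. Coupling the Poisson variables shows that $\mathcal T_{r,t}Q$ is Lipschitz in $(r,t)$, uniformly in $Q$. By (19), so is $Q_{r,t}$.

### Step 2: the Bethe landscape

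Define
$$\mathcal F(r,t,Q)=\mathbb E\log\sum_{s=\pm1}e^{s(t-br\bar Q)}\prod_{k\le P}(\cosh b+sU_k\sinh b)-\frac r2\langle Q,Q\rangle.$$
An extra factor with $U_k=x$ increases the logarithm by $\log(\cosh b+x\tanh(t+S)\sinh b)$. Consequently
$$\partial_r\mathcal F=\langle\mathcal TQ,Q\rangle-\tfrac12\langle Q,Q\rangle,\qquad\partial_t\mathcal F=\overline{\mathcal TQ}.$$
Likewise, the derivative in $Q$ in a direction $\eta$ of mass zero is $r\langle\mathcal TQ-Q,\eta\rangle$. Hence
$$\mathcal F(r,t,Q)-\mathcal F(r,t,Q_{r,t})=O(\|Q-Q_{r,t}\|_*^2).$$
As $Q_{r,t}$ is Lipschitz, the function $\psi(r,t)=\mathcal F(r,t,Q_{r,t})$ satisfies
$$\partial_r\psi=\tfrac12\langle Q_{r,t},Q_{r,t}\rangle,\qquad\partial_t\psi=\bar Q_{r,t},\qquad\psi(0,t)=\log(2\cosh t).\tag{20}$$

Put $\Phi^{(d)}(t)=(t-\beta h)^2/(2\beta)-\psi(d,t)$. By (20), $|\Phi^{(d)}-\Phi|\le C/d$, and the derivative of $\Phi^{(d)}-\Phi$ is $\tanh t-\bar Q_{d,t}$. With $S$ built from $Q_{d,t}$, (19) gives
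$$\bar Q_{d,t'}-\bar Q_{d,t}=\mathbb E[\tanh(t'+S)-\tanh(t+S)]+O(|t'-t|/d).$$
Since $\mathbb E|S|\le Cd^{-1/2}$, both the supremum and the Lipschitz constant of $\tanh t-\bar Q_{d,t}$ are $O(d^{-1/2})$. So for large $d$ the function $\Phi^{(d)}$ has exactly three critical points. They lie within $O(d^{-1/2})$ of $t_-,t_*,t_+$ and are of the same types.

Because $bd=\beta$, a law $Q$ solves (1) exactly when $Q=Q_{d,t}$ with $t=\beta(h+\bar Q)$. This says that $t$ is critical for $\Phi^{(d)}$, which proves the claim about (1) in the introduction. At such a point, substitution gives
$$\Phi^{(d)}(t)=-\mathcal B_d(Q)-\tfrac d2\log\cosh b.$$
Thus $\Delta_d$ is the height of the local maximum of $\Phi^{(d)}$ above its left minimum.

### Step 3: the empirical law of the magnetisations

Return to the model of Section 6, and let $\hat Q=N^{-1}\sum_i\delta_{x_i}$. We claim that, uniformly in $r\in[0,d]$ and $t\in[t_--1,t_++1]$,
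$$\mathbb E\|\hat Q-Q_{r,t}\|_*\le CN^{-1/2}.\tag{21}$$

*Concentration.* Extend each test function to a $2\pi$-periodic function of comparable $C^3$ norm. Parseval's identity and Cauchy–Schwarz give
$$\|\hat Q-\mathbb E\hat Q\|_*^2\le C\sum_{k\ne0}k^{-6}\Big|\int e^{\mathrm ikx}\,(\hat Q-\mathbb E\hat Q)(dx)\Big|^2.$$
By Lemma 6, the $k$th term has expectation at most $Ck^{-2}/(Nd)$. Hence
$$\mathbb E\|\hat Q-\mathbb E\hat Q\|_*\le CN^{-1/2}.\tag{22}$$

*Removing a vertex.* Let $\nu'$ be the analogue of $\nu_t$ with the last row and column of $W$ deleted. Put $x_k'=\nu'(\sigma_k)$ for $k<N$, put $x_N'=0$, and let $\hat Q'=N^{-1}\sum_{k\le N}\delta_{x_k'}$.

Condition on this submatrix. We may assume its norm is at most $\delta$, since the contrary has probability at most $N^{-10}$. Let $\mathbb E'$ average over the variables $J_k=J_{kN}$, and put
$$\ell(\sigma)=b\sum_{k<N}(J_k-\rho)\sigma_k,\qquad\Lambda(y)=\log\mathbb E'e^{y(J_1-\rho)}.$$
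For $|y|\le2b$ we have $0\le\Lambda(y)\le C\rho b^2\le C/N$.

The marginal of $\nu_t$ on the first $N-1$ spins has density $\cosh(t+\ell)/\nu'(\cosh(t+\ell))$ with respect to $\nu'$. The denominator is at least $1$. Applying (3) to this density gives
$$\mathbb E'\sum_{k<N}(x_k-x_k')^2\le2\,\mathbb E'\nu'\big(\cosh^2(t+\ell)\big)\le C.$$
Therefore
$$\mathbb E\|\hat Q-\hat Q'\|_*\le CN^{-1/2}.\tag{23}$$

*Factorisation.* With $A_\pm=\nu'(e^{\pm\ell})$ we have
$$x_N=\frac{e^tA_+-e^{-t}A_-}{e^tA_++e^{-t}A_-}.$$
Let $\nu''$ be the product measure with the same one-site marginals as $\nu'$, and let $B_\pm=\nu''(e^{\pm\ell})$. Both pairs lie in the convex set $\{A_+A_-\ge1,\ A_+>0\}$, on which the displayed function is Lipschitz.

For two configurations,
$$\mathbb E'e^{\pm(\ell(\sigma)+\ell(\sigma'))}=e^V,\qquad V=\sum_{k<N}\Lambda\big(\pm b(\sigma_k+\sigma_k')\big)\in[0,C].$$
The variable $V$ has the same mean $\bar V$ under $\nu'\otimes\nu'$, $\nu'\otimes\nu''$ and $\nu''\otimes\nu''$. By (EKZ), each of these measures satisfies (2). A spin flip changes $V$ by $O(1/N)$, so $V$ has variance $O(1/N)$ under each. Thus $e^V$ has mean $e^{\bar V}+O(1/N)$ under each. Expanding the square gives $\mathbb E'(A_\pm-B_\pm)^2\le C/N$.

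So, up to an $L^1$ error $O(N^{-1/2})$, we may replace $x_N$ by $\tanh\big(t+\frac12\log(B_+/B_-)\big)$. Here
$$\tfrac12\log\frac{B_+}{B_-}=\sum_{k<N}\operatorname{artanh}\big(x_k'\tanh(b(J_k-\rho))\big)=\sum_{k<N}\big[J_k\omega(x_k')-b\rho x_k'+O(b^3\rho(J_k+\rho))\big].$$
The error terms have total expectation $O(1/N)$.

*Poissonisation.* Independently for each $k$, couple $J_k$ to a Poisson($\rho$) variable $P_k$ so that $J_k=1$ whenever $P_k\ge1$. Then $J_k-P_k$ is centred with variance $\rho^2$. Replacing $J_k$ by $P_k$ in the main terms therefore costs $O(\sqrt N\rho b)=O(N^{-1/2})$ in $L^2$. The resulting approximation of $x_N$ has conditional law exactly $\mathcal T\hat Q'$.

By exchangeability, $x_N$ has law $\mathbb E\hat Q$. So (19) gives
$$\|\mathbb E\hat Q-Q_{r,t}\|_*\le CN^{-1/2}+\tfrac12\,\mathbb E\|\hat Q'-Q_{r,t}\|_*.$$
Together with (22) and (23), this proves (21).

### Step 4: conclusion

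In (17), replace $g(y_e)$ by $g(x_ix_j)$ using (15), and then replace $\hat Q$ by $Q_{r,t}$ using (21). This gives
$$\frac d{dr}\mathbb E\Psi=\frac N2\langle Q_{r,t},Q_{r,t}\rangle+O(b^2\sqrt N+b^2d).$$
Integrating and using (20), we get for the dilute model
$$\mathbb E\Psi(t)=N\psi(d,t)+O(1+\sqrt N/d).$$
The error is $o(p^{-1/2})$, because $p\to0$ and $d\to\infty$.

Let $\Xi=\Psi-\mathbb E\Psi$. Lemma 6 gives $\Xi(t_\bullet)=\beta m_\bullet^2X+o_{\mathbb P}(p^{-1/2})$. With $\phi(x)=x$, it also gives $\mathbb E|\Xi'(t)|\le Cp^{-1/2}$. On $I_\bullet=[t_\bullet-\sqrt\delta,\,t_\bullet+\sqrt\delta]$ we therefore have
$$\mathbb E\sup_{I_\bullet}|\Xi-\Xi(t_\bullet)|\le\int_{I_\bullet}\mathbb E|\Xi'|=o(p^{-1/2}).$$
Hence, uniformly on $I_\bullet$,
$$N\Phi_N=N\Phi^{(d)}-\beta m_\bullet^2X+o_{\mathbb P}(p^{-1/2}).$$
On $\mathcal G$, both $\Phi_N$ and $\Phi^{(d)}$ have their local maximum in $I_*$ and their left minimum in $I_-$. So
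$$\Gamma_N=N\Delta_d+\beta(m_-^2-m_*^2)X+o_{\mathbb P}(p^{-1/2}).$$
Finally, $\sqrt p\,X\Rightarrow\mathcal N(0,\frac12)$, and Theorem 1 gives $\log(\mathrm E\tau/N)=\Gamma_N+\log\mathcal K+o_{\mathbb P}(1)$. This proves (c). ∎

## References

1. A. Bovier, S. Marello, E. Pulvirenti, *Metastability for the dilute Curie–Weiss model with Glauber dynamics*, arXiv:1912.10699.
2. F. den Hollander, O. Jovanovski, *Glauber dynamics on the Erdős–Rényi random graph*, arXiv:1912.10591.
3. A. Bovier, F. den Hollander, S. Marello, E. Pulvirenti, M. Slowik, *Metastability of Glauber dynamics with inhomogeneous coupling disorder*, arXiv:2209.09827.
4. J. Dubbeldam, V. Lenz Burnier, E. Pulvirenti, M. Slowik, *Metastability for the Curie–Weiss–Potts model with unbounded random interactions*, arXiv:2505.11260.
5. A. Bovier, F. den Hollander, S. Marello, *Metastability for Glauber dynamics on the complete graph with coupling disorder*, arXiv:2107.04543.
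6. V. Paliy, Y. Sohn, *Rapid mixing within a phase for Ising models*, arXiv:2610.23777.
7. Z. Li, A. Sly, *Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs*, arXiv:2610.27673.
8. R. Bauerschmidt, T. Bodineau, *A very simple proof of the LSI for high temperature spin systems*, J. Funct. Anal. 276 (2019).
9. F. Koehler, H. Lee, T.-D. Vuong, *Efficiently learning and sampling multimodal distributions with data-based initialization*, preprint, 2024.
10. A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
11. M. Mézard, A. Montanari, *Information, Physics, and Computation*, Oxford University Press, 2009.
12. Z. Kabluchko, M. Löwe, K. Schubert, *Fluctuations for the partition function of Ising models on Erdős–Rényi random graphs*, arXiv:2002.11372; see also arXiv:2012.08204.
13. R. Cipolloni, F. Ricci-Tersenghi, F. Zamponi, *Transition path sampling in Ising models on heterogeneous graphs*, arXiv:2604.18412.
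14. R. Eldan, F. Koehler, O. Zeitouni, *A spectral condition for spectral gap: fast mixing in high-temperature Ising models*, Probab. Theory Related Fields 182 (2022); arXiv:2007.08200.
15. A. Bandeira, R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016), 2479–2506.
16. B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972), 31–38.
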